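\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\subhead}[1]{\medskip\noindent\emph{#1}}

\title{\bfseries Fair Cake Division Under Double-Crossing Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cake can always be cut into intervals, one per agent, so that no agent envies another, but finding such a division is intractable in general. Barman and Rathi showed that it becomes tractable under the monotone likelihood ratio property (MLRP). Call the value densities $f_1,\dots,f_n$ \emph{$k$-crossing} if $f_i-cf_j$ changes sign at most $k$ times, for all $i,j$ and all $c>0$. MLRP is the case $k=1$. We show that the limit of tractability lies exactly at $k=2$.

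For positive double-crossing densities, we find a contiguous division with envy at most $\eta$ using $O(n^3\log(n/\eta))$ Robertson--Webb queries. The running time is polynomial in $n$, $\log(1/\eta)$, and the logarithm of a density bound. This covers Gaussians with arbitrary means and variances, and likewise the quadratic, beta, gamma, Cauchy, and Laplace families. For double-crossing step densities, we find an exactly envy-free contiguous division in polynomial time. In particular, this holds when every agent values one arbitrary interval uniformly.

For triple-crossing densities the problem is PPAD-hard, and it needs $(1/\eta)^{\Omega(1)}$ queries for a constant number of agents. The same lower bounds hold for densities ordered by first-order stochastic dominance, which answers a question of Barman and Rathi.
\end{abstract}

\tableofcontents

\section{Introduction}

In cake division, a heterogeneous resource, modeled as $[0,1]$, is shared among $n$ agents. Agent $i$ values an interval $I$ at $v_i(I)=\int_I f_i$, where $f_i$ is her value density. We consider the contiguous problem, in which each agent must receive a single interval. Such an allocation is \emph{envy-free} if every agent likes her own interval at least as much as any other. Envy-free allocations always exist \cite{Str80,Woo80,Su99}, by fixed-point arguments.

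Computing them is now known to be hard. Kawase, Roy, and Sanpui \cite{KRS26} proved that the problem is PPAD-complete for step densities. Mackenzie and Suzuki \cite{MS26} proved that, already for seven agents, reducing the envy to $\eta$ takes $(1/\eta)^{\Omega(1)}$ queries. An efficient algorithm for many agents must therefore use some structure in the valuations.

Barman and Rathi \cite{BR20} identified one such structure, the \emph{monotone likelihood ratio property} (MLRP), under which every ratio $f_j/f_i$ is monotone. Their algorithm works for any number of agents, and its running time is polynomial in $\log(1/\eta)$. MLRP lines the agents up from left to right. The order of the pieces is then known in advance, and only envy between neighbors matters.

This is also the limitation of MLRP. It lets agents differ in where their interest lies, but it fails when one agent's interest is concentrated inside another's. For example, it fails for two Gaussians with the same mean in the interior of the cake and different variances. It also fails for two users of a facility, one available all day and the other only around noon. In such instances the order of the pieces is part of the problem, and an agent can be indifferent between distant pieces.

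We measure the departure from MLRP by the number of sign changes of $f_i-cf_j$. One sign change is MLRP. Two are enough for both examples above and for many standard two-parameter families (Appendix~\ref{app:families}). We show that the problem is tractable with two sign changes and intractable with three.

\head{Our Results and Techniques:}

\subhead{Tree Divisions:} The \emph{ripple divisions} of \cite{BR20} make agent $i$ indifferent between pieces $i$ and $i+1$, for $i<n$. We replace this path by a spanning tree on the pieces, in which each of $n-1$ agents links two of her favorite pieces. The last agent can then choose any piece without causing envy. We prove that for double-crossing densities such a division is \emph{unique} (Theorem~\ref{thm:unique}).

\subhead{Exact Envy-Freeness:} We follow the tree division of $[0,b]$ as $b$ grows. All cuts move to the right, and if the pieces are placed on a circle, the edges of the tree turn in only one direction. A potential function then bounds the number of changes to the tree by a polynomial. This gives an exact polynomial-time algorithm for step densities (Theorem~\ref{thm:step}). It applies in particular when each agent values a single interval uniformly. For that case, exact algorithms were known for non-nested intervals or a constant number of agents \cite{AFG17}, and envy $1/4$ was achievable in general \cite{GHS20}.

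\subhead{Oracle Access:} For general double-crossing densities, we solve a coarse step approximation, refine it where its solution cuts the cake, and repeat. Uniqueness forces every round to make progress on one of the cuts of a fixed fine solution (Theorem~\ref{thm:query}).

\subhead{Hardness:} We encode systems of fixed-point equations by densities with three crossings. A variant of the construction is ordered by first-order stochastic dominance, the relaxation of MLRP that Barman and Rathi proposed for future study (Theorem~\ref{thm:hard}).

\head{Additional Related Work:} For unrestricted additive valuations, $\poly(\log(1/\eta))$ queries suffice for three \cite{DQS12,BN22}, four \cite{HR23}, and five agents (\cite{MS26}; see also \cite{FHLT26}). For any number of agents, envy $1/4+o(1)$ is achievable in polynomial time \cite{BK23}. If pieces may be disconnected, polynomially many queries suffice for exact envy-freeness \cite{Azi26}.

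Divisions in which one agent may choose freely were shown to exist by Woodall \cite{Woo80}; see also \cite{AFP18}, and \cite{PZ22} for their description by trees. The analysis of our refinement procedure adapts a classical argument that bounds decision-tree depth by certificate size \cite{BI87}. The skeleton of our hardness construction comes from \cite{KRS26}: each agent has two preferred regions, these are compared in a cyclic order different from their physical order, and the envy inequalities are summed. Mackenzie and Suzuki \cite{MS26} combined this skeleton with the crossing curves of \cite{HMR26}. What is new in our lower bounds is the control of crossings and of stochastic dominance.

\section{Notation and Preliminaries}

There are $n\ge2$ agents. Agent $i\in[n]$ has a nonnegative integrable density $f_i$ with $\int_0^1f_i=1$, and we write $v_i(a,b)=\int_a^bf_i$. Inside proofs we sometimes rescale the cake and drop the normalization. Intervals that share only an endpoint are regarded as disjoint.

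\head{Divisions and Allocations:} A \emph{division} of $[0,b]$ is a vector $x$ with $0=x_0\le x_1\le\dots\le x_n=b$. Its \emph{cuts} are $x_1,\dots,x_{n-1}$ and its \emph{pieces} are $I_j=[x_{j-1},x_j]$. We often refer to a piece by its index. Put $u_i=\max_jv_i(I_j)$. A piece attaining this maximum is a \emph{favorite} of agent $i$.

An \emph{allocation} is a division of the whole cake together with a bijection between agents and pieces. It is \emph{$\eta$-envy-free} if each agent $i$ values her piece at least $u_i-\eta$, and \emph{envy-free} if this holds with $\eta=0$.

\head{Input Models:} In the \emph{Robertson--Webb model}, an eval query returns $v_i(a,b)$, and a cut query returns a point $b$ at which $v_i(a,b)$ has a prescribed value. In this model, queries and arithmetic operations on real numbers take unit time.

\emph{Step densities} are constant on the cells of a common partition into intervals. When they are the input, they are listed explicitly with rational data, and time is measured on a Turing machine. We take them to be right-continuous.

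\head{Crossings:}
\begin{definition}
A collection of densities is \emph{$k$-crossing} if, for all $i,j$ and all $c>0$, there are no points $t_0<t_1<\dots<t_{k+1}$ at which $f_i-cf_j$ takes nonzero values of alternating signs. We say \emph{double-crossing} for $k=2$ and \emph{triple-crossing} for $k=3$.
\end{definition}

Positive densities are $1$-crossing exactly when they satisfy MLRP. The double-crossing property has a cyclic symmetry that we use repeatedly: if the cake is closed up into a circle, no four points in cyclic order carry alternating signs.

The densities are \emph{ordered by first-order stochastic dominance} if the agents can be numbered so that $v_1(0,t)\ge v_2(0,t)\ge\dots\ge v_n(0,t)$ for all $t$.

\section{Main Results}

\noindent{\bf Envy-Freeness:} Section~\ref{sec:ef} gives an algorithm for each input model.

\begin{theorem}\label{thm:query}
For positive double-crossing densities and $\eta\in(0,1)$, an $\eta$-envy-free allocation can be found deterministically with $O(n^3\log(n/\eta))$ Robertson--Webb queries. If the densities take values in $[1/\lambda,\lambda]$, the running time is $\poly(n,\log\lambda,\log(1/\eta))$.
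\end{theorem}

\begin{theorem}\label{thm:step}
For double-crossing step densities, which may vanish on parts of the cake, an envy-free allocation can be computed exactly in polynomial time. In particular, this holds when each agent values a single interval uniformly.
\end{theorem}

\noindent{\bf Uniqueness:} Both algorithms compute tree divisions (Definition~\ref{def:tree}). The query bound rests on the following fact.

\begin{theorem}\label{thm:unique}
For positive double-crossing densities, the cake has at most one tree division.
\end{theorem}

\noindent{\bf Hardness:} Section~\ref{sec:hard} shows that neither algorithm extends to three crossings or to stochastic dominance, unless, in the case of step densities, PPAD is tractable.

\begin{theorem}\label{thm:hard}
Let $\mathcal C$ be either the class of triple-crossing instances or the class of instances ordered by first-order stochastic dominance.
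\begin{itemize}
\item[(a)] There are constants $n_0,\lambda_0$ such that every deterministic algorithm for finding $\eta$-envy-free allocations needs $(1/\eta)^{\Omega(1)}$ Robertson--Webb queries on instances in $\mathcal C$ with $n_0$ agents and densities in $[1/\lambda_0,\lambda_0]$.
\item[(b)] Finding an $\eta$-envy-free allocation is PPAD-hard for positive step densities in $\mathcal C$, even when $\eta$ is inverse polynomial in $n$.
\end{itemize}
\end{theorem}

\section{Implications of the Double-Crossing Property}

The first lemma passes from points to intervals, which may overlap.

\begin{lemma}\label{lem:intervals}
Let $f_i,f_j$ be double-crossing, and let $D=f_i-cf_j$ with $c>0$. Let $J_1,\dots,J_4$ be intervals whose left endpoints increase and whose right endpoints increase. Suppose that $J_1,J_3$ are disjoint and that $J_2,J_4$ are disjoint. Then the integrals $\int_{J_t}D$ cannot be nonzero with alternating signs.

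In particular, averaging double-crossing densities over the cells of a partition into intervals gives double-crossing densities.
\end{lemma}

\begin{proof}
After negating $D$ if necessary, there are $\alpha\le\beta$ such that $D\ge0$ on $(\alpha,\beta)$ and $D\le0$ outside $[\alpha,\beta]$. An alternating sequence would contain three consecutive intervals $[a,b]$, $[a',b']$, $[a'',b'']$ with signs $+,-,+$. The outer two are disjoint and have positive integrals, so $\alpha<b\le a''<\beta$.

If $a'<\alpha$, then $\int_{a'}^bD\ge\int_a^bD>0$. If $b'>\beta$, then $\int_{a''}^{b'}D\ge\int_{a''}^{b''}D>0$. The rest of $[a',b']$ lies in $[\alpha,\beta]$. Hence $\int_{a'}^{b'}D\ge0$, a contradiction.
\end{proof}

A step density with $K$ cells is described by its vector $w$ of cell values. The lengths of the cells are immaterial, because stretching a cell changes neither values nor density ratios. Let $S$ be the cyclic shift, $(Sw)(k)=w(k-1)$, with indices modulo $K$.

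\begin{lemma}\label{lem:smooth}
For $\tau>0$, applying $1+\tau S$ to every agent's vector preserves the double-crossing property.
\end{lemma}

\begin{proof}
Let $D=w_i-cw_j$, and suppose that $(1+\tau S)D$ alternates at four cells. For each such cell $k$, the vector $D$ has the same sign at $k-1$ or at $k$. The four cells chosen in this way are in weak cyclic order, and consecutive ones differ because their signs do. So $D$ also alternates at four cells.
\end{proof}

\section{Envy-Freeness}\label{sec:ef}

We call agents $1,\dots,n-1$ the \emph{tree agents}.

\begin{definition}[Tree Division]\label{def:tree}
A division is a \emph{tree division} if there is a spanning tree on its $n$ pieces, with one edge for each tree agent, such that both ends of each agent's edge are favorites of that agent.
\end{definition}

A tree division of the cake yields an envy-free allocation. Agent $n$ takes a favorite piece, we root the tree there, and each tree agent takes the end of her edge that is farther from the root. For positive densities, every piece of a tree division has positive length, since it is someone's favorite.

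\subsection{Uniqueness of Tree Divisions}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $x\ne x'$ be tree divisions, with maximum values $u_g$ and $u'_g$. Let $R$ be the set of tree agents $g$ with $u'_g>u_g$. At the first index where the divisions differ, one piece properly contains the other. By symmetry, assume that the smaller piece belongs to $x$. It is a favorite of some tree agent, so $R\ne\emptyset$.

Color a piece of $x'$ \emph{red} if it is a favorite in $x'$ of an agent in $R$. Color a piece of $x$ \emph{blue} if it is a favorite in $x$ of a tree agent outside $R$. We call these the \emph{colored favorites} of the agent concerned. By the definition of $R$ and positivity,
\begin{itemize}
\item no red piece is contained in a piece of $x$;
\item no blue piece is properly contained in a piece of $x'$.
\end{itemize}
So the colored pieces can be listed as $J_t=[a_t,b_t]$, for $t\in[s]$, with both $a_t$ and $b_t$ strictly increasing.

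\subhead{Step 1: the color changes rarely.} Join two colored pieces if they are colored favorites of the same agent. Call the connected components \emph{clusters}, and let $q$ be their number. Each cluster has one color, and each tree agent belongs to one cluster. The tree edges of the agents in a cluster form a forest on its pieces, so a cluster has more pieces than agents. Thus
\begin{equation}\label{eq:many}
s\ge n-1+q.
\end{equation}

Let agents $g,h$ belong to different clusters. We claim that, for some $c>0$, the function $v_g-cv_h$ is positive on the colored favorites of $g$ and negative on those of $h$.
\begin{itemize}
\item If $g,h\notin R$, take $c=u_g/u_h$. The inequalities are strict because $g$ and $h$ share no favorite in $x$.
\item If $g,h\in R$, take $c=u'_g/u'_h$, for the same reason.
\item Otherwise, say $g\in R$ and $h\notin R$. The ratio $v_g/v_h$ is at least $u'_g/u'_h$ on the colored favorites of $g$, and at most $u_g/u_h<u'_g/u'_h$ on those of $h$. Take $c$ between these two numbers.
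\end{itemize}

By Lemma~\ref{lem:intervals}, the colored favorites of $g$ and $h$ do not occur in the order $g,h,g,h$. Place $1,\dots,s$ on a circle and draw the joins as chords. Chords of different clusters do not cross. Clusters are connected, so no two clusters occur in the order $A,B,A,B$. A sequence on $q$ symbols that avoids this pattern has at most $2q-1$ runs \cite{DS65}. Hence the color changes at most $2q-2$ times along $J_1,\dots,J_s$.

\subhead{Step 2: there are too many cuts.} The two divisions have $2n-2$ cuts in total, a common cut being counted twice. Fix a red piece $J_r$. The open interval $(a_r,b_r)$ contains a cut of $x$.

For $t>r$, the interval $[b_{t-1},b_t)$ contains the cut $b_{t-1}$. Suppose that $J_{t-1}$ and $J_t$ have the same color. Then $b_{t-1}\le a_t$. Moreover, $[a_t,b_t)$ contains a cut of the other division, since otherwise $J_t$ would be properly contained in one of its pieces. In this case $[b_{t-1},b_t)$ contains two cuts.

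Symmetrically, for $t<r$, the interval $(a_t,a_{t+1}]$ contains a cut, and it contains two if $J_t$ and $J_{t+1}$ have the same color. No two of the intervals used have a point in common. By \eqref{eq:many} and Step 1, the number of cuts is at least
\[
1+2(s-1)-(2q-2)\ge2n-1,
\]
a contradiction.
\end{proof}

\subsection{Computation of Tree Divisions}\label{sec:sweep}

The goal of this subsection is the following lemma.

\begin{lemma}\label{lem:exact}
Consider positive double-crossing step densities on $K$ cells, with all cell values within a factor $\Lambda$ of one another. A tree division and its tree can be computed with $\poly(n,K,\log\Lambda)$ arithmetic operations. For rational data, they can be computed in polynomial time.
\end{lemma}

We first treat instances in which no two tree agents look alike on a whole piece. Call an instance \emph{strict} if the cake is $[0,M]$ for an integer $M\ge2n+1$, the densities of the tree agents are positive, double-crossing, and constant on each cell $[k-1,k)$, and the following hold.
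\begin{itemize}
\item[(S1)] The density ratio of any two tree agents differs on any two adjacent cells.
\item[(S2)] For every $b\in[2n+1,M]$, each tree agent $g$ values every cell that meets $[0,b)$ at less than $v_g(0,b)/n$.
\end{itemize}
Appendix~\ref{app:strict} reduces Lemma~\ref{lem:exact} to strict instances for which a tree division of $[0,2n+1]$ is given. For the rest of this subsection, the instance is strict and $x$ is a tree division of $[0,b]$, where $2n+1\le b<M$.

Place the indices $1,\dots,n$ clockwise on a circle. A \emph{chord of $g$} joins two favorites of $g$. Given velocities $d=(d_0,\dots,d_n)$ for the points of $x$, define the \emph{rate} of piece $m$ for agent $g$ by
\[
\delta_g(m)=\frac{f_g(x_m)\,d_m-f_g(x_{m-1})\,d_{m-1}}{u_g}.
\]

\begin{lemma}\label{lem:corner}
Let $g\ne h$ be tree agents, and let $D=f_h/u_h-f_g/u_g$.
\begin{itemize}
\item[(i)] $D$ is positive at an interior point of each favorite of $h$, and negative at an interior point of each favorite of $g$. Consequently, no chord of $g$ crosses a chord of $h$.
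\item[(ii)] Let $j,m,l$ be distinct and in clockwise order, with $\{j,m\}$ a chord of $g$ and $\{m,l\}$ a chord of $h$. Then $D(x_{m-1})\le0\le D(x_m)$. Consequently, $\delta_g(m)\le\delta_h(m)$ whenever $d\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On a favorite of $h$, the integral of $D$ is nonnegative. By (S2), this piece overlaps two adjacent cells, and by (S1), $D$ does not vanish on both. So $D$ is positive somewhere inside it. The claim for $g$ is symmetric. Crossing chords would give four alternating signs.

(ii) By (i), $D$ is negative somewhere in $I_j$, takes both signs inside $I_m$, and is positive somewhere in $I_l$. If $D(x_{m-1})>0$, we find the signs $-,+,-,+$ in cyclic order in $I_j$, at $x_{m-1}$, in $I_m$, and in $I_l$. If $D(x_m)<0$, we find them in $I_j$, in $I_m$, at $x_m$, and in $I_l$. Both are impossible. Finally, $\delta_h(m)-\delta_g(m)=D(x_m)d_m-D(x_{m-1})d_{m-1}$.
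\end{proof}

We will use the fact that a cycle of noncrossing chords visits its vertices in clockwise or in counterclockwise order. The next lemma shows that, as $b$ grows, the indifferences in the tree are maintained by moving every cut to the right.

\begin{lemma}\label{lem:velocity}
The linear system
\begin{equation}\label{eq:velocity}
d_0=0,\qquad \delta_g(j)=\delta_g(j')\quad\text{for every tree agent $g$ with edge $\{j,j'\}$,}
\end{equation}
has a unique solution with $d_n=1$. In this solution $d_1,\dots,d_n>0$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$, replace each coefficient $f_g(x_k)/u_g$ by $(1-t)+tf_g(x_k)/u_g$. The coefficients stay positive, and the conclusion of Lemma~\ref{lem:corner}(ii) continues to hold. We claim that, for every $t$, a nonnegative solution with $d_k=0$ for some $k\in[n]$ is zero.

Read $k+1$ as $1$ if $k=n$, and consider the tree path from piece $k+1$ to piece $k$. It does not cross itself and its ends are neighbors on the circle, so it proceeds clockwise. By Lemma~\ref{lem:corner}(ii) and \eqref{eq:velocity}, the rates of its edges are nondecreasing. The first rate is a positive multiple of $d_{k+1}$, and the last is a positive multiple of $-d_{k-1}$. Hence $d_{k+1}=d_{k-1}=0$. Repeating this proves the claim.

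Let $E$ be the set of $t$ for which the conclusion of the lemma holds. This set is open in $[0,1]$. It contains $0$, where the system says that all differences $d_j-d_{j-1}$ are equal.

To see that $E$ is closed, let $t$ be a limit point. A convergent sequence of solutions, scaled to unit norm, gives a nonzero nonnegative solution $d$ at $t$. By the claim, $d_1,\dots,d_n>0$. Suppose there were a nonzero solution $z$ with $z_n=0$. For a suitable real $c$, the solution $d-cz$ would be nonnegative and nonzero, with a zero among its entries $1,\dots,n-1$. This contradicts the claim. So $t\in E$, and therefore $E=[0,1]$.
\end{proof}

Algorithm~\ref{alg:sweep} moves the cuts at these velocities. It changes the tree when a third piece is about to overtake the two on an agent's edge.

\begin{algorithm}[h]
\caption{\textsc{Sweep}}\label{alg:sweep}
{\small
{\bf Input:} A strict instance, and a tree division $x$ of $[0,2n+1]$ with its tree.\\
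{\bf Output:} A tree division of $[0,M]$ with its tree.
\begin{algorithmic}[1]
\WHILE{$x_n<M$}
\STATE Compute the solution $d$ of Lemma~\ref{lem:velocity}.
\IF{some tree agent $g$ has a favorite $l$ whose rate exceeds the rate on her edge}
\STATE \emph{Pivot:} write her edge as $\{j,j'\}$, where $j$ is the end that stays connected to $l$ when this edge is deleted. Replace the edge by $\{l,j'\}$.
\ELSE
\STATE \emph{Advance:} replace $x$ by $x+sd$, for the least $s>0$ at which one of $x_1,\dots,x_n$ reaches an integer or a tree agent gains a new favorite.
\ENDIF
\ENDWHILE
\end{algorithmic}}
\end{algorithm}

A pivot produces another valid spanning tree. During an advance all values change linearly, and both ends of each edge remain favorites. So $x$ is always a tree division of $[0,x_n]$. It remains to bound the number of iterations.

\begin{lemma}\label{lem:turn}
In every pivot, $j,l,j'$ are in clockwise order.
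\end{lemma}

\begin{proof}
The tree path from $l$ to $j$, followed by the chords $\{j,j'\}$ and $\{j',l\}$ of $g$, is a cycle. By Lemma~\ref{lem:corner}(i), it has no crossings. If it ran clockwise, then Lemma~\ref{lem:corner}(ii), applied at each vertex of the path, together with \eqref{eq:velocity} would give $\delta_g(l)\le\delta_g(j)$. This contradicts the choice of $l$. So $l,j,j'$ are in counterclockwise order.
\end{proof}

\begin{lemma}\label{lem:count}
\textsc{Sweep} terminates after $O(n^4M)$ iterations.
\end{lemma}

\begin{proof}
Divide the run into \emph{phases}, during which each $x_j$ stays at one integer or inside one open cell. Since the points only move to the right, there are $O(nM)$ phases. Within a phase, each piece overlaps a fixed set of cells. Fix a phase and a tree agent $g$. We show that $g$ pivots $O(n^2)$ times in this phase.

For each tree agent $h\ne g$, fix a cell $k_h$ on which $f_h/f_g$ is largest. For each piece $p$, fix a cell $k_h(p)$ on which this ratio is smallest among the cells that overlap $I_p$. Define
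\[
\psi(p)=p-\bigl|\{h\ne g: k_h<k_h(p)\}\bigr|.
\]
This function does not change during the phase, and it takes fewer than $2n$ values. We claim that whenever the edge of $g$ is $\{p,p'\}$, with $p<p'$,
\begin{equation}\label{eq:psi}
\psi(p')=\psi(p)+1.
\end{equation}

To prove this, fix $h$ and let $D=f_h/u_h-f_g/u_g$. By Lemma~\ref{lem:corner}(i), $D$ is positive on the cell $k_h$ and negative on the cells $k_h(p)\le k_h(p')$. Choose interior points $z\in I_p$ and $z'\in I_{p'}$ in these last two cells. By double-crossing, the points where $D>0$ lie either all inside $(z,z')$ or all outside it. Both pieces on the edge of $h$ contain such points, and this edge is not $\{p,p'\}$. Therefore
\[
k_h(p)<k_h<k_h(p')\iff\text{the edge of $h$ has both ends in }\{p,\dots,p'\}.
\]
No edge crosses $\{p,p'\}$, so the tree induces a connected graph on $\{p,\dots,p'\}$. Exactly $p'-p-1$ agents $h\ne g$ therefore satisfy this condition, which proves \eqref{eq:psi}.

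By Lemma~\ref{lem:turn}, a pivot of $g$ has one of three forms:
\[
j<l<j',\qquad j'<j<l,\qquad l<j'<j.
\]
In the first two, the sum of the ends of her edge increases. The end $j'$ remains the right end or the left end, respectively, so by \eqref{eq:psi} the value of $\psi$ at the left end is unchanged. In the third, the left end $j'$ becomes the right end, so the value of $\psi$ at the left end drops by one.

Thus $g$ makes fewer than $2n$ pivots of the third form, and fewer than $2n$ pivots of the other forms in a row. Over all agents and phases there are $O(n^4M)$ pivots.

At most $nM$ advances end with a point reaching an integer. After any other advance, $d$ is unchanged and the new favorite has a strictly larger rate than the agent's edge. So the next iteration is a pivot, and the bound follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:step}}

Let the input have $K$ cells. Apply $(1+\sigma S)^K$ to each agent's vector, for a rational $\sigma\in(0,1)$ chosen below. The resulting densities are positive, and they are double-crossing by Lemma~\ref{lem:smooth}. Lemma~\ref{lem:exact} gives an envy-free allocation for them. The operation only adds mass, at most $2^K\sigma$ per agent, so this allocation has envy at most $2^K\sigma$ in the original instance.

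Fix its order of the agents and the closed cell containing each cut. Subject to these choices, minimizing the envy in the original instance is a linear program whose data do not involve $\sigma$. Its optimum is either $0$ or at least $2^{-P}$, where $P$ is a fixed polynomial in the input size. With $\sigma=2^{-P-K-1}$, the optimum must be $0$, and solving the program gives an envy-free allocation.

Finally, for intervals $I,J$ and $c>0$, the function $\mathbf 1_I-c\mathbf 1_J$ is positive exactly on $I$ if $c<1$, and negative exactly on $J$ if $c>1$. If $c=1$, its nonzero signs agree with those for $c<1$. So uniform densities on intervals are double-crossing. \qed

\subsection{Proof of Theorem~\ref{thm:query}}

For an interval $C$, let $V(C)=\sum_{g<n}v_g(C)$. Call $C$ \emph{large} if $V(C)>\eta/4$. To \emph{split} $C$, ask each tree agent $g$ for the point that halves her value of $C$. Then divide $C$ at the leftmost weighted median of these points, with weights $v_g(C)$.

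Each part has between $1/4$ and $3/4$ of $V(C)$. A split takes $O(n)$ queries, including the evaluation of the parts. Starting from $[0,1]$ and splitting every large interval defines a fixed binary hierarchy of depth $O(\log(n/\eta))$. Let $\cP^*$ be the partition formed by its leaves. The algorithm explores only part of this hierarchy.

For a partition $\cP$, let $f^{\cP}$ denote the densities averaged over its cells. These are positive, and they are double-crossing by Lemma~\ref{lem:intervals}. By Lemma~\ref{lem:exact} and Theorem~\ref{thm:unique}, they have exactly one tree division $x(\cP)$.

\begin{algorithm}[h]
\caption{\textsc{Refine}}
{\small
\begin{algorithmic}[1]
\STATE Set $\cP=\{[0,1]\}$.
\REPEAT
\STATE Compute $x=x(\cP)$ and its tree.
\STATE Split every large cell of $\cP$ that has a cut of $x$ in its interior.
\UNTIL{no cell was split}
\STATE Let agent $n$ take a favorite piece of $x$, and assign the others using the tree.
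\end{algorithmic}}
\end{algorithm}

\subhead{Correctness.} At termination, each cut is an endpoint of a cell or lies in a cell with $V\le\eta/4$. So a tree agent's true and averaged values of any piece differ by at most $\eta/2$, and her envy is at most $\eta$. Agent $n$ has no envy.

\subhead{Number of rounds.} Let $x^*=x(\cP^*)$. We claim that, in every round but the last, some large cell has both a cut of $x$ and a cut of $x^*$ in its interior.

Suppose not. Form $\cQ$ from $\cP$ by taking every large cell with a cut of $x^*$ in its interior and replacing it by the leaves below it. The cumulative values of $f^{\cQ}$ agree with those of $f^{\cP^*}$ at all cuts of $x^*$. They agree with those of $f^{\cP}$ at all cuts of $x$, since no refined cell has such a cut in its interior. Hence both $x$ and $x^*$ are tree divisions for $f^{\cQ}$, and Theorem~\ref{thm:unique} gives $x=x^*$. As the round is not the last, some large cell has a cut of $x=x^*$ in its interior, a contradiction.

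Only $O(n\log(n/\eta))$ intervals of the hierarchy have a cut of $x^*$ in their interior, and each is split at most once. This bounds the number of rounds. A round makes fewer than $n$ splits, so the total number of queries is $O(n^3\log(n/\eta))$.

\subhead{Running time.} The partition always has $O(n^2\log(n/\eta))$ cells, each with $V>\eta/16$. If the densities lie in $[1/\lambda,\lambda]$, all cell values lie between $\eta/(16n\lambda^2)$ and $1$. Lemma~\ref{lem:exact} then gives the stated time bound. \qed

\section{Three Crossings and Stochastic Dominance}\label{sec:hard}

We prove Theorem~\ref{thm:hard} by encoding systems of the form
\begin{equation}\label{eq:system}
\xi_l=c_l+\sum_{r=1}^Ka_{lr}\,G_r(\xi_r),\qquad l\in[K].
\end{equation}
The coefficients are integers. Each $G_r$ is a distribution function whose density $G_r'$ is unimodal, at most $1$, and supported in $[-3,9]$. These densities are either all Lipschitz or all step functions.

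\subsection{The Construction}

The cake is $[0,n]$. It consists of \emph{regions} $[j-1,j]$, and region $j$ lies in the \emph{block} $B_j=[j-\frac54,j+\frac14)\cap[0,n]$. We will arrange the regions in a cycle, writing $j^+$ and $j^-$ for the successor and predecessor of $j$. There is one agent for each pair $(j,j^+)$. We call her $\out(j)=\inn(j^+)$, and her blocks are $B_j$ and $B_{j^+}$.

\head{The cycle.} The cycle passes in turn through $2K+1$ groups of regions, $C_0,A_1,C_1,\dots,A_K,C_K$. For $l\in[K]$, define integers $\Gamma_{l,X}$, one for each group $X$, by the following identity in variables $y_X$:
\begin{equation}\label{eq:gamma}
\sum_X\Gamma_{l,X}\,y_X=2c_l(y_{C_1}-y_{C_0})+2\sum_ra_{lr}(y_{A_r}-y_{C_{r-1}}).
\end{equation}
Put $\Gamma_{0,X}=\Gamma_{K+1,X}=0$, and note that $\sum_X\Gamma_{l,X}=0$ for every $l$.

Let $N=2\max|\Gamma_{l,X}|+100K$, let $k_l=l(2K+1)N$, and let $n=k_{K+1}$. The $l$th \emph{stretch} consists of regions $k_{l-1}+1,\dots,k_l$. We put exactly $N+\Gamma_{l,X}-\Gamma_{l-1,X}$ of them into group $X$. We require the following.
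\begin{itemize}
\item[(L1)] For $r\in[K]$, region $k_r$ comes last in $C_{r-1}$ and region $k_r+1$ comes first in $C_r$. Region $1$ comes last in $C_K$. No two of these regions and region $n$ are consecutive in the cycle.
\item[(L2)] We have $k_r^+<k_r^-<k_r$ and $k_r+1<(k_r+1)^-<(k_r+1)^+$ for $r\in[K]$, and $1^-<1^+$.
\item[(L3)] $|j-j^+|\ge3$ for all $j$.
\end{itemize}
These conditions can be met in time polynomial in $n$. Assign groups as the counts and (L1) require. Every group has at least $100K$ regions in each stretch. So distinct cycle neighbors for the $2K+2$ regions named in (L1) can be chosen greedily from the first and last stretches, with $k_r^+$ placed before $k_r^-$ and similarly for the other pairs in (L2). Condition (L3) forbids at most four neighbors for each region, so the rest of each group can be ordered by the usual greedy insertion.

\head{Densities on an agent's own blocks.} Put
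\[
\gamma=\frac1{1000n^3},\qquad \theta=\frac{\gamma}{10K},\qquad \omega_r(t)=\tfrac12\,G_r'\Bigl(\frac{t-k_r}{2\theta}\Bigr).
\]
The function $\omega_r$ is unimodal, is at most $\frac12$, has integral $\theta$, and is supported within $18\theta$ of $k_r$. Every agent has density $1$ on her two blocks, with these exceptions:
\begin{itemize}
\item $\out(k_r)$ has density $1+\omega_r$ on $B_{k_r}$;
\item $\inn(k_r+1)$ has density $1-\omega_r$ on $B_{k_r+1}$;
\item $\out(1)$ has density $1-2K\theta\,\mathbf 1_{[0,1/2)}$ on $B_1$.
\end{itemize}
We call these exceptional functions \emph{factors}. Each equals $1$ outside its block. We extend the densities to the whole cake in two ways, one for each class in Theorem~\ref{thm:hard}.

\head{Version I (three crossings).} For a nondecreasing function $\mu$, let
\[
E_j(t)=\exp\bigl(-\mathrm{dist}(\mu(t),\mu(B_j))\bigr).
\]
Choose $\mu$ so that $E_j$ has mass at most $\gamma/4$ outside $B_j$, and so that, across any interval, the logarithm of a factor changes by at most the increase of $\mu$.
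\begin{itemize}
\item In the Lipschitz case, take $\mu(t)=Ht+\mathbf 1_{[1/2,n]}(t)$ with $H$ large.
\item In the step case, form cells from the endpoints of the blocks and the breakpoints of the factors. Let $\mu$ be $\log(4n/\gamma)$ times the index of the cell.
\end{itemize}
An agent's \emph{bump} at her region $j$ is $E_j$, multiplied by her factor on $B_j$ if she has one. Her density is the maximum of her two bumps. By (L3), this agrees with the prescribed density on her blocks.

\head{Version II (stochastic dominance).} First give every agent density $1-\gamma$ outside her blocks. Number the agents so that $\inn(1),\out(1)$ are agents $1,2$, and the two agents of region $n$ are $n-1,n$, in the order of their other regions.

Remove mass $e_i$ uniformly from $[0,\frac12)$, where $e_1=e_2=0$, $e_{n-1}=e_n=10\gamma n$, and $e_i=10\gamma i$ otherwise. Then, for $i\le n-2$, remove mass uniformly from $[n-\frac12,n]$ until the total of agent $i$ equals the common total of agents $n-1$ and $n$.

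Before these removals, each cumulative value is within $4\gamma$ of $(1-\gamma)t$. So the second removal has nonnegative size, and the two together take at most $10\gamma n+8\gamma$. All densities remain positive.

\begin{lemma}\label{lem:class}
Version I is triple-crossing. After normalization, Version II is ordered by first-order stochastic dominance.
\end{lemma}

\begin{proof}
\emph{Version I.} Order the bumps by region, placing that of $\out(1)$ after that of $\inn(1)$. Call two bumps \emph{exceptional} if both belong to the regions $k_r,k_r+1$ for one $r\in[K]$.

For any other two bumps, the ratio of the later to the earlier is nondecreasing. Indeed, $\log E_j$ rises with $\mu$ before $B_j$, is constant on $B_j$, and falls with $\mu$ afterwards. This proves the assertion for the functions $E_j$. Where a factor varies, the other bump is outside its own block, so its variation absorbs that of the factor. The only remaining case is the pair at region $1$, whose ratio is a nondecreasing factor.

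Fix agents $i,i'$ and $c>0$, and multiply the bumps of $i'$ by $c$. At a point where $f_i\ne cf_{i'}$, call the largest of the four bumps the \emph{winner}. Ties can occur only between the two bumps of one agent, and we break them in favor of the earlier bump. The owner of the winner determines the sign of $f_i-cf_{i'}$. For a pair that is not exceptional, the earlier bump cannot win after the later one has won. So, if there is no exceptional pair, the sign changes at most three times.

Otherwise, by (L1), there is exactly one exceptional pair, at some $k=k_r$. We list the possible signs in order, using (L2) for the other two bumps. Parentheses enclose the signs due to the exceptional pair, and any sign may be absent.
\begin{itemize}
\item If $i=\out(k)$ and $i'=\inn(k)$, the ratio of the pair is $1+\omega_r$, up to scaling. The signs are $+,-,(-,+,-)$.
\item If $i=\inn(k+1)$ and $i'=\out(k+1)$, the ratio is $1-\omega_r$, up to scaling. The signs are $(+,-,+),+,-$.
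\item If $i$ belongs to region $k$ and $i'$ to region $k+1$, the ratio falls, rises, and falls, all weakly. The signs are $+,(+,-,+,-),-$.
\end{itemize}
In each case there are at most three sign changes.

\emph{Version II.} All totals are equal, so it suffices to show $v_i(0,t)\ge v_{i+1}(0,t)$ before normalization. Let $t\in[\frac12,n-\frac12]$. If $i\notin\{1,n-1\}$, the inequality holds because $e_{i+1}-e_i\ge10\gamma>8\gamma$. If $i\in\{1,n-1\}$, the two agents share one block and the other block of $i$ comes earlier, while the factor of $\out(1)$ only lowers the values of agent $2$. On each of the two end intervals, $v_i(0,t)-v_{i+1}(0,t)$ is linear and vanishes at the end of the cake, so it is nonnegative there as well.
\end{proof}

\subsection{From Envy-Free Allocations to Solutions}

\begin{lemma}\label{lem:decode}
Let $\varepsilon\in(0,1)$ and $\eta\le\varepsilon\theta/(2n^4)$. In either version, consider an allocation with division $x$ that is $\eta$-envy-free for the normalized densities. Then the numbers $\xi_r=(x_{k_r}-k_r)/(2\theta)$ satisfy each equation of \eqref{eq:system} to within $\varepsilon$.
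\end{lemma}

\begin{proof}
We use the unnormalized densities. For these the envy is at most $\zeta=2n\eta\le\varepsilon\theta/n^3$.

\subhead{Step 1: $|x_j-j|\le\frac18$ for all $j$.} In Version II we have $\int|f_i-1|\le20n\gamma$. So the lengths of any two pieces differ by at most $41n\gamma$, which suffices.

In Version I, each density is within $\gamma$, in $L^1$, of the indicator function of the agent's blocks. Let $m_i$ be the length of the part of agent $i$'s piece that lies in her blocks. No piece meets her blocks in length more than $m_i+3\gamma$. By the pigeonhole principle, there is $y\in[1-4\gamma n,1]$ such that no $m_i$ lies in $[y-4\gamma,y)$. Let $Z=\{i:m_i<y\}$. Call a block \emph{occupied} if some piece meets it in length at least $y$. The blocks of agents in $Z$ are not occupied.

The piece of an agent outside $Z$ occupies some block. This is clear if it meets only one of her blocks. If it meets both, then by (L3) it contains a unit length of a block between them. Since $y>\frac34$, different pieces occupy different blocks.

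Hence the agents in $Z$ have at most $|Z|$ blocks in total. The agents are the edges of a cycle on the blocks, so $Z$ is empty or contains everyone. Some region has no cut in its interior, and its block is occupied. Therefore $Z=\emptyset$. All pieces then have length at least $1-4\gamma n$, which suffices.

\subhead{Step 2: piece $j$ goes to $\inn(j)$ or $\out(j)$.} Piece $j$ contains $[j-\frac34,j-\frac14]$, which is worth at most $(1-\gamma)/2$ to every other agent. Only the factors $1+\omega_r$ exceed $1$. So giving piece $j$ to another agent would make the agents' total value at most $n+K\theta-\gamma/2$. Giving every piece $j$ to $\inn(j)$ has total value at least $n-K\theta$. By the envy bound, the actual total is at least $n-K\theta-n\zeta$, which is larger than $n+K\theta-\gamma/2$.

\subhead{Step 3: the lengths of the pieces.} Let $p_j$ and $q_j$ be the values of piece $j$ for $\inn(j)$ and $\out(j)$. Since $I_j\subseteq B_j$, both equal its length $|I_j|$, except that
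\[
q_{k_r}=|I_{k_r}|+\theta G_r(\xi_r),\qquad p_{k_r+1}=|I_{k_r+1}|-\theta+\theta G_r(\xi_r),\qquad q_1=|I_1|-K\theta.
\]
It follows that $\sum_j(q_j-p_{j^+})=0$.

By Step 2, either every piece $j$ goes to $\out(j)$ or every piece $j$ goes to $\inn(j)$. So the terms of this sum are all at least $-\zeta$ or all at most $\zeta$. Each therefore has absolute value at most $n\zeta$. Following the cycle from region $1$, we see that every piece in group $X$ has length within $n^2\zeta$ of $y_X$, where
\[
y_{C_r}=q_1+r\theta,\qquad y_{A_r}=y_{C_{r-1}}+\theta G_r(\xi_r).
\]

\subhead{Step 4: the positions of the cuts.} Adding the lengths in the first $l$ stretches gives
\[
\Bigl|\,x_{k_l}-lN\sum_Xy_X-\sum_X\Gamma_{l,X}\,y_X\Bigr|\le n^3\zeta.
\]
The case $l=K+1$ shows that $lN\sum_Xy_X$ is within $n^3\zeta$ of $k_l$, for every $l$. By \eqref{eq:gamma}, the last sum is $2\theta$ times the right-hand side of \eqref{eq:system}. So each equation holds to within $n^3\zeta/\theta\le\varepsilon$.
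\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

By Lemma~\ref{lem:class}, the two versions lie in the two classes, after rescaling the cake to $[0,1]$. It remains to choose hard systems \eqref{eq:system}.

\head{Part (a).} We use a result of Hollender, Maystre, and Risse \cite[Theorem~4.1 and Section~2.2]{HMR26}. Consider two walks of length $T=\poly(W)$ in the grid $\{0,\dots,W-1\}^2$, each step of which stays in place or follows a grid edge. One goes from $(0,0)$ to $(W-1,W-1)$, and the other from $(0,W-1)$ to $(W-1,0)$. Given queries for the position of a walk at a chosen time, finding a pair of times at which the walks occupy the same vertex requires $W^{\Omega(1)}$ queries.

Let $\nu=1/(T^2W)$, and apply the map $(a,b)\mapsto\nu\,(a+b-W+1,\ a-b)$. The first walk now begins and ends on the horizontal axis, and the second on the vertical axis. Traverse each walk during the time interval $[-1,1]$, smoothly coming to rest at every vertex. Extend the two curves monotonically outward along their axes. This gives curves $\rho,\beta:\mathbb R\to\mathbb R^2$ with
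\[
\rho(s)=(s,0)\quad\text{and}\quad\beta(s)=(0,s)\qquad\text{for }|s|\ge3.
\]
We may take their derivatives to be $C$-Lipschitz, for an absolute integer constant $C$. Grid edges without a common vertex have images at $\ell_\infty$-distance at least $\nu$. Hence any $s,t$ with $\|\rho(s)-\beta(t)\|_\infty<\nu$ identify steps of the two walks that share a vertex.

Define
\[
\varphi_1(s)=s-\rho_1(s),\quad \varphi_2=\rho_2,\quad \varphi_3=\beta_1,\quad \varphi_4(t)=t-\beta_2(t).
\]
These functions vanish outside $[-3,3]$. Let $G$ be the distribution function of the symmetric triangular density on $[-3,9]$, so that $G''=1/36$ on $(-3,3)$. Put $L=36C$, $G_r=G+\varphi_r/L$ for $r\le4$, and $G_5=G_6=G$. Each $G_r'$ is nondecreasing on $[-3,3]$ and equals $G'$ elsewhere. So it is unimodal, at most $1/6$, and Lipschitz with an absolute constant. Take the system
\begin{align*}
\xi_l&=L\bigl(G_1(\xi_1)+G_3(\xi_3)-G_5(\xi_5)-G_6(\xi_6)\bigr), && l\in\{1,2,5\},\\
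\xi_l&=L\bigl(G_2(\xi_2)+G_4(\xi_4)-G_5(\xi_5)-G_6(\xi_6)\bigr), && l\in\{3,4,6\}.
\end{align*}

Suppose it holds to within $\varepsilon$, and put $s=\xi_5$ and $t=\xi_6$. The three variables on each line agree to within $2\varepsilon$. So, up to $O(\varepsilon)$, we have $s=\varphi_1(s)+\varphi_3(t)$ and $t=\varphi_2(s)+\varphi_4(t)$. This says that $\|\rho(s)-\beta(t)\|_\infty=O(\varepsilon)$.

The coefficients of the system are absolute constants. So are the number of agents, the parameter $\theta$, and the density bounds. By Lemma~\ref{lem:decode}, an $\eta$-envy-free allocation reveals an intersection of the walks once $\eta$ is at most a small constant times $\nu$.

The normalizing constants do not depend on the walks. An eval query can be answered with $O(1)$ position queries, and a cut query with $O(\log T)$, by binary search over the steps. Choosing $W$ to be a suitable power of $1/\eta$ proves (a).

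\head{Part (b).} The problem \textsc{Pure-Circuit} is PPAD-complete \cite{DFHM22}. It asks for values in $\{0,1,\bot\}$ for a set of variables, each of which is an output of exactly one gate. There are two kinds of gate.
\begin{itemize}
\item A NOR gate must output $1$ if both inputs are $0$, and $0$ if either input is $1$.
\item A PURIFY gate has one input and two outputs. At least one output must be in $\{0,1\}$, and if the input is in $\{0,1\}$, both outputs must equal it.
\end{itemize}

Use one equation per variable, with $G_r(\xi)=\min\{1,\max\{0,\xi\}\}$. Write $z_r=G_r(\xi_r)$, and read values strictly between $0$ and $1$ as $\bot$. For a NOR gate with inputs $a,b$, the right-hand side is $2-3z_a-3z_b$. For a PURIFY gate with input $a$, the two right-hand sides are $5z_a-1$ and $5z_a-3$.

Every solution to within $1/2$ satisfies all gates. For inputs in $\{0,1\}$ this is immediate. In a PURIFY gate, the first output is $1$ if $z_a\ge1/2$, and the second is $0$ if $z_a\le1/2$. The construction has polynomial size, its densities are positive rational step functions, and Lemma~\ref{lem:decode} applies with $\eta=1/\poly(n)$. \qed

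\section{Conclusion and Future Work}

In terms of the number of crossings, contiguous envy-free division is tractable up to two and intractable from three, both with oracle access and with explicit step densities. Stochastic dominance alone does not make it tractable.

Several questions remain. Our hard instances do not belong to a fixed parametric family, so cubic densities, or polynomials of any fixed degree, might still admit efficient algorithms. We have not determined the best dependence on $n$ in Theorem~\ref{thm:query}, and that theorem assumes exact answers to queries. Finally, we have treated only envy-freeness. It would be interesting to know which of the welfare results of \cite{BR20} extend to two crossings.

\appendix

\section{Proof of Lemma~\ref{lem:exact}}\label{app:strict}

We subdivide the cells to obtain (S2), perturb their values to obtain (S1), and run \textsc{Sweep} with an infinitesimal perturbation. Scale the cell values to lie in $[1,\Lambda]$.

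\head{Subdivision.} Divide the first cell into $2n+1$ equal parts. Divide every other cell at the relative positions $\frac1{2n\Lambda}(1+\frac1{2n})^s$, for $s=0,1,\dots$, that are less than $1$. Stretch the resulting $M=O(nK\log(n\Lambda))$ cells to unit length. For each agent, every cell after the first $2n+1$ is worth at most $1/(2n)$ times the cake to its left. So (S2) holds with a factor of two to spare.

\head{Perturbation.} Let $w_g$ be the new vector of cell values of tree agent $g$. For small $\tau>0$, define
\[
w^\tau_g(k)=(1+\tau^Mgk)\cdot\bigl((1+\tau S)^Mw_g\bigr)(k),\qquad k\in[M].
\]
Property (S2) persists. We check (S1) and double-crossing for two tree agents $g\ne h$.

If $w_g$ and $w_h$ are proportional, their new ratio is proportional to $(1+\tau^Mhk)/(1+\tau^Mgk)$. This is strictly monotone in $k$, as required.

Otherwise, first omit the factors $1+\tau^Mgk$ and $1+\tau^Mhk$. The pair is then double-crossing by Lemma~\ref{lem:smooth}. Consider cyclically adjacent cells $k,k+1$. Let $c=w_h(k+1)/w_g(k+1)$ and $D=w_h-cw_g$. Let $r\in\{0,\dots,M-2\}$ be least such that $D(k-r)\ne0$. Then $(1+\tau S)^MD$ equals
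\[
\tbinom Mr\tau^rD(k-r)+O(\tau^{r+1})\ \text{ at }k,\qquad O(\tau^{r+1})\ \text{ at }k+1.
\]
So from $k$ to $k+1$ the ratio changes by $\Theta(\tau^r)$, with the sign of $-D(k-r)$. Restoring the omitted factors alters this change by only $O(\tau^M)$. This gives (S1), and it preserves the direction of every change around the circle.

When cyclically adjacent ratios differ, a pair is double-crossing exactly when the ratio has a single local maximum on the circle. Indeed, two local maxima give four alternating signs at a level just below the lower one, and four alternating signs give two local maxima. This condition depends only on the directions of the changes. So the perturbed instance is double-crossing, and hence strict.

\head{The initial division.} For $1\le k\le2n$, the number $c$ and the cell $k-r$ above do not depend on $k$. So all perturbed ratios are monotone on $[0,2n+1]$, and we can start from a ripple division of \cite{BR20}.

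List the tree agents in MLRP order on this interval, and require the $j$th to be indifferent between pieces $j$ and $j+1$. For $\tau=0$, these equations form a nonsingular linear system with solution $x_j=j(2n+1)/n$. None of these cuts is an integer. For small $\tau$, we therefore obtain a solution by solving a linear system with the cuts in the same cells.

By MLRP, the indifference of the $j$th agent makes all later agents weakly prefer piece $j+1$ to piece $j$, and all earlier agents weakly prefer piece $j$ to piece $j+1$. So the $i$th agent has pieces $i$ and $i+1$ as favorites. This is a tree division of $[0,2n+1]$.

\head{Removing the perturbation.} Run \textsc{Sweep} with $\tau$ as a symbol, resolving each comparison by its outcome for all sufficiently small $\tau>0$. Every division it visits solves a nonsingular linear system, consisting of the $n-1$ indifferences and one equation for the event that ended the last advance. The coefficients are polynomials in $\tau$ of degree $O(M)$.

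By Cramer's rule, all quantities are rational functions of $\tau$ of degree $O(nM)$. For rational data, their coefficients have polynomial bit length. Thus each iteration has polynomial cost, and Lemma~\ref{lem:count} bounds the number of iterations.

The output $x(\tau)$ is a bounded rational function of $\tau$. For all small $\tau>0$ it is a tree division, with one fixed tree. Being a favorite is a closed condition, so $\lim_{\tau\to0}x(\tau)$ is a tree division of the unperturbed instance. \qed

\section{Distribution Families with Two Crossings}\label{app:families}

Each family below is double-crossing on any interval where its densities are positive, with the parameters chosen separately for each agent. Restriction and normalization preserve the property.

\head{Quadratic and Cauchy densities:} If $f_i,f_j$ are polynomials of degree at most two, so is $f_i-cf_j$. Cauchy densities are reciprocals of positive quadratics, and $f_i-cf_j$ has the sign of the quadratic $1/f_j-c/f_i$.

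\head{Gaussian, gamma, and beta densities:} Up to an additive constant, $\log(f_i/f_j)$ has the form $at+bt^2$, $at+b\log t$, or $a\log t+b\log(1-t)$, respectively. In each case its derivative changes sign at most once, so it crosses any level at most twice. Log-normal densities reduce to Gaussians by the substitution $s=\log t$.

\head{Laplace densities:} Let $f_i$ have location $m_i$ and scale $s_i$, and suppose $s_i\le s_j$. Up to a constant, $\log(f_i/f_j)=|t-m_j|/s_j-|t-m_i|/s_i$. This function is nondecreasing to the left of $m_i$ and nonincreasing to the right, so it too crosses any level at most twice.

\end{document}
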